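\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}[1]{\mathrm{SL}(#1,\Z)}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\title{On the Identity Problem for Two Matrices\\ in the Special Linear Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether some nonempty product of given matrices equals the identity matrix. In $\SL4$ this problem was shown to be undecidable for $48$ generators by Bell and Potapov, and for eight generators by Ko, Niskanen and Potapov. We prove that it is undecidable for two generators. This bound is optimal. First we encode the word problem of a group by the suffixes of a single word. Then we place this word in a pair of block anti-diagonal matrices, and analyse all their products by a planar counting argument. As consequences, it is undecidable whether two matrices from $\SL4$ generate a semigroup which is a group, and the identity problem is undecidable for two $2\times2$ rational quaternion matrices and for two $4\times4$ rational orthogonal matrices.
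\end{abstract}

\section{Introduction}

A finite set of matrices describes a system that may apply any one of several linear maps at each step. Reachability questions for such systems are membership questions for matrix semigroups, and their difficulty depends on two parameters: the dimension and the number of generators. We study the case in which the target is the identity matrix.

\begin{problem}[Identity problem]
Given square matrices $M_1,\dots,M_k$, decide whether some nonempty product of them, with repetitions allowed, equals $I$.
\end{problem}

The problem is decidable in $\SL2$ \cite{CK05}, where it is NP-complete \cite{BHP17}. It is also decidable in Heisenberg groups \cite{KNP18}, in $\Z^2\rtimes\SL2$ \cite{Dong23} and in virtually solvable matrix groups over algebraic numbers \cite{BD24}. In 2010, Bell and Potapov \cite{BP10} proved it undecidable for $48$ matrices from $\SL4$. Ko, Niskanen and Potapov \cite{KNP18} lowered this number to eight, which is the best published bound known to us.

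The reduction in \cite{KNP18} turns an instance of the Post correspondence problem (PCP) with $k$ pairs into $k+3$ matrices, and uses Neary's bound $k=5$ \cite{Neary15}. A recent preprint treats four pairs \cite{PCP4}. However, the PCP with two pairs is decidable \cite{EKR82}, so this reduction can never give fewer than six matrices. The usual way to reach two generators is to arrange many matrices as blocks of a larger one, and this multiplies the dimension. For example, Yang and Zhang \cite{YZ26} obtain in this way the undecidability of free generation for two integer matrices of a large fixed size.

In this paper we reach two generators without increasing the dimension. We prove in Theorem~\ref{thm:main} that the identity problem is undecidable for the pairs
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}0&X\\ I&0\end{pmatrix},\quad
B=\begin{pmatrix}0&P\\ X^{-1}Q&0\end{pmatrix},\quad\text{where}\quad
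P=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\quad
Q=\begin{pmatrix}1&3\\0&1\end{pmatrix},
\end{equation}
and the only input is the matrix $X\in\SL2$. For one generator the problem is a test for finite order. Hence the decidability of the identity problem in $\SL n$ is now determined for every $n\ge4$ and every number of generators.

The two diagonal blocks of a product of even length behave like two stacks. Each use of $X$ pushes the same long word, and the stacks exchange numbers that limit how far each may read. We design the word so that a solution of a word problem yields a small gain, which can be collected repeatedly, while closing up a product to the identity has a large price. The main difficulty is that two generators leave no room for letters that enforce the order of multiplication. We therefore prove an inequality showing that no product, of whatever shape, can avoid the price.

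Anti-diagonal blocks were introduced for this problem in \cite{KNP18}. Storing a whole program in one long word is in the spirit of \cite{Mat95,Neary15}. We also use van Kampen's lemma \cite{LS77} and a quasimorphism due to Rolli \cite{Rolli09}.

\section{Preliminaries}

The empty word is denoted by $\varepsilon$. A \emph{cyclic word} is a word considered up to cyclic shifts. In a \emph{product of conjugates} of a list of elements, each entry of the list is used exactly once; the order is immaterial.

The matrix $P$ has order three. As M\"obius transformations, $P$ and $P^2$ map $\mathbb R\setminus[-1,2]$ into $(-1,2)$, and the nonzero powers of $Q$ map $(-1,2)$ into $\mathbb R\setminus[-1,2]$. By the ping-pong lemma, $P$ and $Q$ generate the free product $\Gamma=\langle P\rangle*\langle Q\rangle\cong\Z/3*\Z$. The matrices $A,B$ have determinant one, and
\begin{equation}\label{eq:pairs}
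\begin{aligned}
BA&=\diag(P,X^{-1}QX),& AB&=\diag(Q,P),\\
AA&=\diag(X,X),& BB&=\diag(PX^{-1}Q,X^{-1}QP).
\end{aligned}
\end{equation}

A \emph{picture} consists of finitely many disjoint discs in the oriented sphere and disjoint arcs outside them, with ends on the discs. The two ends of each arc carry mutually inverse elements of a group. The \emph{label} of a disc is read around its boundary in the positive direction. We use van Kampen's lemma and its converse \cite[Chapter~V.1]{LS77} in the following dual form.

\begin{lemma}\label{lem:picture}
In every picture, some product of conjugates of the labels equals $1$. Conversely, if a product of conjugates of some words equals $1$ in a free group, then these words are the labels of a picture with one arc end for each letter.
\end{lemma}

Next we fix the problem from which we reduce. By the Novikov--Boone theorem \cite[Chapter~IV.7]{LS77} there is a finitely presented group with undecidable word problem. For each of its generators $h$, amalgamate a dihedral group $\langle h\rangle\rtimes\Z/2$ along $\langle h\rangle$. This embeds it in a finitely presented group $G_0$ generated by involutions. Throughout the paper, $w$ is an input word over these involutions, and the question is whether $w=1$ in $G_0$.

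Let $G=G_0*\langle t\rangle$ with $t$ of infinite order. Let $a_1,\dots,a_n$ be the list of the generating involutions followed by $t,t^{-1}$. We fix a finite monoid presentation $\langle a_1,\dots,a_n\mid R=1\ (R\in\mathcal R)\rangle$ of $G$ with $a_{n-1}a_n\in\mathcal R$. Reversal of words induces an anti-automorphism $h\mapsto h^*$ of $G$: it is inversion on $G_0$ and the identity on $\langle t\rangle$. Fix an integer $r>\max\{3n,4000\}$, put $a_0=1$, and define
\[
\gamma(r-2i)=a_{i-1}^{-1}a_ia_{i-1}^{-1}\quad(1\le i\le n),\qquad \gamma(c)=1\quad\text{for all other }c\in\Z .
\]
Note that $\gamma(c)^*=\gamma(c)$. Let
\[
g=(w\,t^2\,w\,t^{-1}\,w\,t^{-1})^{10r^2+9}.
\]
If $w=1$, then $g=1$. The \emph{cost} $\|h\|$ of $h\in G$ is the infimum of $i/r-rj$ over all ways of writing $h$ as a product of conjugates of $i$ elements $\gamma(c)^{\pm1}$ and $j$ elements of $\{g^{-1},(g^*)^{-1}\}$. Costs may be negative.

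\begin{lemma}\label{lem:cost}
If $w\ne1$, then the cost is finite, subadditive, and invariant under conjugation and under $*$. Moreover $\|1\|=0$, $\|\gamma(c)^{\pm1}\|\le1/r$ and $\|g^{-1}\|\le-r$.
\end{lemma}
\begin{proof}
The elements $\gamma(c)$ generate $G$, so only lower bounds need a proof. Following \cite{Rolli09}, let $\rho(h)$ be the number of syllables $t^2$ minus the number of syllables $t^{-2}$ in the free product normal form of $h$. Then $\rho(h^{-1})=-\rho(h)$. When two normal forms are multiplied, cancelled syllables have opposite values and at most one pair of syllables merges. So $|\rho(hh')-\rho(h)-\rho(h')|\le3$, and conjugation changes $\rho$ by at most $6$. We have $|\rho(\gamma(c))|\le1$ and, as $w\neq1$, $\rho(g)=\rho(g^*)=10r^2+9$. Every expression for $h$ as above therefore gives $\rho(h)\le10i-10r^2j$. Hence $\|h\|\ge\rho(h)/(10r)$.
\end{proof}

\section{Encoding the word problem by suffixes of a single word}

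Consider the alphabet $\{1,\dots,r,\ov1,\dots,\ov r\}$. For a word $Z$, the word $\ov Z$ is obtained by exchanging $c$ and $\ov c$ in every position, \emph{without} reversal. We regard $\ov c$ as the inverse of $c$ in a free group. In this way $\gamma$ extends to words, and so does the \emph{weight} defined by $\omega(c)=c$ and $\omega(\ov c)=-c$.

\begin{lemma}\label{lem:suffix}
From $w$ one can compute a word $S$ with the following properties.
\begin{enumerate}
\item[(a)] If $w=1$, then for every $K\ge1$ some word of the form $Z\ov Z$ can be obtained from the word $r^K$ by successively inserting suffixes of $S$.
\item[(b)] If $w\ne1$, then $\|\gamma(Z)\|\le\omega(Z)$ for every suffix $Z$ of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S_0=\varepsilon$, and for $1\le j\le r$ put $D_j=jS_{j-1}$ and $S_j=\ov{D_j}D_j$. Each $S_j$ is freely trivial and has $S_{j-1}$ as a suffix, and $D_j$ is freely equal to $j$. We call the words $D_j$ \emph{blocks} and write $T=D_r$. For a block word $U=D_{j_1}\cdots D_{j_l}$, let $U^-=\ov{D_{j_l}}\cdots\ov{D_{j_1}}$.

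Let $z_0=\varepsilon$ and $z_i=z_{i-1}D_iD_{r-2i}D_iz_{i-1}$ for $1\le i\le n$. As a word in blocks, $z_i$ is a palindrome. Its weight is a positive multiple of $r$, and $\gamma(z_i)=a_i$. For a word $u$ over $a_1,\dots,a_n$, let $[u]$ be its image under $a_i\mapsto z_i$, and let $\wt(u)=\omega([u])/r$. Let $\Omega$ be the concatenation of all words in $\mathcal R$, ending with $a_n$, and let $k=\wt(\Omega)$. List the following rules, in this order, as $U_0\to V_0$, $U_1\to V_1,\dots$:
\begin{align*}
&T\to T;\\
&[R]\,T^{k-\wt(R)}\to T^k &&(R\in\mathcal R);\\
&T^kz_i\to z_iT^k,\qquad Tz_iT^{k-1}\to z_iT^k&&(i=1,\dots,n);\\
&T^{2k}\to[\Omega]\,T^k;\\
&[g\Omega]\,T^k\to T^{\wt(g)-1}[\Omega]\,T^k.
\end{align*}
Each right-hand side is a suffix of the next one, say $V_i=V_i'V_{i-1}$ as block words. Define
\[
F_0=S_r=U_0^-V_0,\qquad F_i=U_i^-\,V_i'\,U_{i-1}\,F_{i-1},
\]
and let $S$ be the last of the words $F_i$. All $S_j$ and all $F_i$ are suffixes of $S$. By induction, $F_i$ is freely equal to $U_i^-V_i$.

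(a) Consider a game with two stacks of letters, each written with its top first. A move either pushes a suffix of $S$ on one stack, or pops both top letters if they are $c$ and $\ov c$ in some order. If the stacks are $D_{j_i}\cdots D_{j_1}$ (left) and $D_{j_{i+1}}\cdots D_{j_l}$ (right), we say that the \emph{tape} is $D_{j_1}\cdots D_{j_l}$. Pushing $S_j$ and cancelling transfers a top block $D_j$ to the other stack. So the boundary between the stacks can be moved freely along the tape.

Every rule can be applied to the tape. Indeed, put the boundary just after a factor $U_i$ and push $F_i$ on the right stack. Cancel $U_i^-$. If $i=0$ we are done. Otherwise transfer $V_i'U_{i-1}$ to the left. Now $F_{i-1}$ faces $U_{i-1}$, and by induction we end with $V_i'V_{i-1}=V_i$ in place of $U_i$. By symmetry, the mirror image of each rule, as a rule on block words, can also be applied.

On a tape $[u]T^m[u']$ with $m$ large, the rules of the third line and their mirror images move $T^m$ across any $z_i$ in either direction. The second line deletes a relator. The fourth line inserts $\Omega$, so together they insert any chosen relator. All these rules preserve the weight. Since $g=1$, for all large $m$ we can pass from $T^m$ to $[g\Omega]T^{m-\wt(g\Omega)}$. Applying the last rule and deleting $\Omega$ gives $T^{m-1}$.

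Now start with the stacks $(r^K,T^m)$ for a large $m$. A letter $r$ on the left becomes a block $T$ on the right if we push $S_r=\ov r\,\ov{S_{r-1}}\,T$ on the right, cancel $r$, push $S_{r-1}$ on the left and cancel it. So we reach the tape $T^{m+K}$, then the tape $T^m$, and finally the stacks $(T^m,\varepsilon)$. If the left stack pops $Z$ during this play, the right one pops $\ov Z$. Let a single stack start with $r^K$ and perform first the moves of the left stack and then those of the right stack. It pops $Z\ov Z$ and ends empty. The word formed by its popped letters followed by its content changes only by insertions of suffixes of $S$. This proves (a).

(b) The words satisfying $\|\gamma(Z)\|\le\omega(Z)$ are closed under products and free equality. By Lemma~\ref{lem:cost} they include the empty word and all words of positive weight and reduced length at most $r$, in particular the blocks. They also include every $F_i$: the last one has image $g^{-1}$ and weight $-r$, and the others have image $1$ and weight $0$.

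View $S$ as a word in blocks and barred blocks. A suffix starting at a boundary between them is freely equal to $U$ or $UF_i$ for a block word $U$, so it satisfies the inequality. Any other suffix is $Z'Z''$ or $\ov{Z'}Z''$, where $Z'$ is a suffix of some $S_{j-1}$ and $Z''$ follows $D_j$ or $\ov{D_j}$, respectively. Induction on $S_j=\ov j\,\ov{S_{j-1}}\,j\,S_{j-1}$ shows that $Z'$ is freely trivial or has weight in $[1,j-1]$ and reduced length at most $j-1$. This settles the first case. In the second case the suffix is freely equal to $(\ov{Z'}j)(\ov{D_j}Z'')$, and both factors satisfy the inequality.
\end{proof}

\section{Constructing a product equal to the identity}

We now turn $S$ into the matrix $X$. A \emph{socket} is a pair of positive integers, and $\circ$ denotes the socket $(1,1)$. To each letter, and to a new symbol $\star$, we assign a \emph{cell} of six sockets:
\begin{align*}
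c&\mapsto\circ,\ \circ,\ \circ,\ \circ,\ (c+1,1),\ \circ\,;\\
\ov c&\mapsto\circ,\ \circ,\ \circ,\ \circ,\ \circ,\ (1,c+1)\,;\\
\star&\mapsto\circ,\ \circ,\ \circ,\ (1,r+1),\ (1,r+1),\ (1,r+1).
\end{align*}
Sockets other than $\circ$ are called \emph{pulses}. Let $\sigma_1,\dots,\sigma_J$, with $\sigma_j=(\alpha_j,\beta_j)$, consist of the cells of the word $\star\,r^{K_0}S$ followed by three sockets $\circ$. Put
\[
\xi_1=2,\qquad \xi_j=\xi_{j-1}+6\alpha_j+2,\qquad N=\xi_J+3,\qquad L=2J+2+\sum_{j=1}^J\beta_j .
\]
Then $J\equiv N\equiv0$ and $\xi_j\equiv2j\pmod 3$. Increasing $K_0$ by one adds $18$ to $L$ and more than $6r$ to $N$. So we can compute $K_0\ge100$ such that
\begin{equation}\label{eq:LN}
4000<L\le N/1000 .
\end{equation}
Define a word over new letters $p,q$ by
\[
W=q^{k_0}p\,q^{k_1}p\cdots q^{k_{N-1}}p ,
\]
where $k_{\xi_j}=N+6\beta_j+6$ for $1\le j\le J$, where $k_{\xi_j+1}=6$ and $k_{\xi_j+2}=3j+6$ for $1\le j\le202$, and where $k_i=3$ otherwise. We call $q^{k_i}$ the \emph{run at position $i$}, and the run at position $\xi_j$ the \emph{run of $\sigma_j$}. All runs have length at most $N+6L$. The $202$ disjoint factors $q^4pq^{3j+6}pq$ are called \emph{markers}. Write $W=W_0\,qp$.

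Let $\pi$ be the homomorphism from the free group on $p,q,x$ to $\Gamma$ given by
\begin{equation}\label{eq:X}
\pi(p)=P,\qquad\pi(q)=Q,\qquad\pi(x)=X:=Q\,\pi(W)^{-1}.
\end{equation}
From now on $A,B$ are the matrices \eqref{eq:AB} for this $X$. We have $\pi(xW)=Q$ and $\pi(xW_0)=QP^{-1}Q^{-1}$.

A \emph{contour} is a cyclic word obtained from $(xW_0)^{3i}$, for some $i\ge1$, by repeatedly replacing a letter $q$ by $xW$. Its image under $\pi$ is $I$. The occurrences of $x$ are its \emph{nodes}, and the initial ones are its \emph{roots}. Each node owns the copy of $W$ or $W_0$ that was introduced with it. A node that replaced a letter in the copy owned by $\nu$ is a \emph{child} of $\nu$ at that letter. We also regard each root as a child of the preceding root, at the last letter $q$ of $W$.

In any cyclic word over $p,q,x$, the \emph{stretch} of a node $\nu$ is the factor between the previous $x$ and $\nu$. The \emph{demand} $d_\nu$ is the number of letters $p$ in the stretch. The \emph{supply} $m_\nu\ge0$ is the number of letters $q$ with which the stretch ends.

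\begin{lemma}\label{lem:balance}
Suppose that a contour has $H=2h-1$ nodes, numbered in cyclic order modulo $H$, and that each node is a child at the last letter of a run. If $d_i\equiv2\pmod3$ and $d_{i+h}\le m_i$ for all $i$, then a nonempty product of $A$ and $B$ equals $I$.
\end{lemma}
\begin{proof}
The stretch of node $i$ is $u_iq^{m_i}$, where $u_i\in\{p,q^3\}^*$ and $m_i\equiv2\pmod3$. Insert factors $p^3$ into the words $u_i$ so that $u_{i+h}$ has exactly $m_i$ letters $p$. This does not change their images under $\pi$. Let $M_i$ be obtained from $u_i$ by substituting $p\mapsto BA$, $q\mapsto AB$ and multiplying on the right by $A$. By \eqref{eq:pairs} and $P^3=I$,
\[
M_i=\begin{pmatrix}0&\pi(u_i)X\\ X^{-1}Q^{m_{i-h}}X&0\end{pmatrix}.
\]
The upper left block of $M_iM_{i+h}$ is therefore $\pi(u_iq^{m_i}x)$. Let $M=M_0M_hM_{2h}\cdots M_{(H-1)h}$. Since $2h\equiv1\pmod H$, the upper left block of $M^2$ is the image of the contour, which is $I$. As $M$ is block anti-diagonal, $M^2=I$.
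\end{proof}

\begin{lemma}\label{lem:yes}
If $w=1$, then a nonempty product of $A$ and $B$ equals $I$.
\end{lemma}
\begin{proof}
A \emph{forest} is either empty or a sequence
\[
\sigma_j\,\Phi_j\,\sigma_{j+1}\,\Phi_{j+1}\cdots\sigma_{J-1}\,\Phi_{J-1}\,\sigma_J,\qquad j\equiv1\pmod 3,
\]
where the $\Phi_i$ are forests. Its length is a multiple of three. It prescribes the descendants of a node: there are children at the last letters of the runs of $\sigma_j,\dots,\sigma_J$, and their descendants are prescribed by the $\Phi_i$. Take three roots and give a forest to the third one. The nodes of the resulting contour are, in order, the three roots and the entries of the forest. We number them from $0$ to $H-1$. Their demands and supplies are as follows.
\[
\begin{array}{l|l|l}
\text{node}&\text{demand}&\text{supply}\\\hline
\text{root}&N-1\text{ or }N+2&2\\
\text{first child, at }\sigma_j&\xi_j&N+6\beta_j+5\\
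\text{later child, at }\sigma_j&N+6\alpha_j+2\text{ or }N+6\alpha_j+5&N+6\beta_j+5
\end{array}
\]
All demands are congruent to $2$ modulo $3$. By Lemma~\ref{lem:balance} it suffices to achieve $H=2h-1$ and the following two conditions:
\begin{enumerate}
\item[(i)] the nodes $h,h+1,h+2$ are at $\sigma_1$;
\item[(ii)] if node $i+h$ is at a socket $(\alpha,1)$ with $\alpha>1$, then node $i$ is at a socket $(1,\beta)$ with $\beta\ge\alpha$.
\end{enumerate}

Let $K_1$ be the number of unbarred letters in $r^{K_0}S$, and take $Z$ from Lemma~\ref{lem:suffix}(a) for $K=3K_1^2$. Nested insertions of $\star\,r^{K_0}S$ into the empty word give $\star^{3K_1}(r^{K_0}S)^{3K_1}$. Identify its $K$ unbarred letters with those of $r^K$, and perform the insertions of Lemma~\ref{lem:suffix}(a) to the right of the stars. The resulting word becomes $\star^{3K_1}Z\ov Z$ if we ignore the original barred letters and raise the original unbarred letters to $r$. We refer to the letters which are not ignored as the letters of $Z$ and $\ov Z$.

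A nonempty word built from $\varepsilon$ by inserting suffixes of $\star\,r^{K_0}S$ has the form $c_1v_1\cdots c_lv_l$, where $c_1\cdots c_l$ is such a suffix and the $v_i$ are built in the same way. By induction, our word is spelled by the cells of a forest in which nonempty subforests follow only the ends of cells. The closing triples of sockets $\circ$ spell nothing. After the second socket in the cell of the first letter of $\ov Z$, insert the forest
\[
\Xi=\sigma_1\,\bigl(\sigma_1\,(\sigma_1\sigma_2\cdots\sigma_J)\,\sigma_2\cdots\sigma_J\bigr)\,\sigma_2\cdots\sigma_J .
\]
Form two lists of nodes, of the same length $l$:
\begin{itemize}
\item the first root, one pulse from each of the $3K_1$ initial stars, and the pulses of the letters of $Z$;
\item the first entry of $\Xi$, the pulses of the $3K_1$ unbarred letters in $\Xi$, and the pulses of the letters of $\ov Z$.
\end{itemize}
The listed nodes occur in the contour in this order. Pair the two lists term by term. In each pair one node is a \emph{giver} (the root, or a pulse of a star or of a barred letter), and we call the other a \emph{taker}. Conditions (i) and (ii) hold if every taker comes $h$ steps after its giver, modulo $H$.

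Outside $\Xi$, a node at $\sigma_j$ has number congruent to $j-1$ modulo $3$. So in each pair not involving a star, the number of the taker minus that of the giver is congruent to $2$ modulo $3$. We choose the pulse in each star so that this holds for the remaining pairs too. Let the \emph{time} of a listed node be its number, increased by $1/2$ for a giver. Denote the times by $\tau_1<\dots<\tau_{2l}$ and put $\tau_{2l+1}=\tau_1+H$. Since $3\mid H$, we have $\tau_{l+i}-\tau_i\in3/2+3\Z$ for $1\le i\le l+1$. Hence the gaps $\tau_{i+1}-\tau_i$ and $\tau_{l+i+1}-\tau_{l+i}$ differ by a multiple of three for $1\le i\le l$.

Each gap contains a socket $\sigma_j$ with $j<J$ and an empty subforest: the first or third socket of a cell, or the final $\sigma_{J-1}$. By inserting nested copies of $\sigma_{J-2}\sigma_{J-1}\sigma_J$ there, we lengthen this gap by any multiple of three, using only sockets $\circ$. So we can make corresponding gaps equal. Then $\tau_{l+i}-\tau_i=H/2$ for all $i$. Thus $H$ is odd, and each taker comes $(H+1)/2$ steps after its giver.
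\end{proof}

\section{Non-existence of the identity for negative instances}

In this section we assume that $w\ne1$. We define a quantity $\Psi$ which is large on contours, decompose every relation into contours, and then show that $\Psi$ must be small on a product equal to the identity. For an integer $j$, let
\[
\lambda(j)=\lfloor(j-N)/6\rfloor,\qquad \phi(j)=\max\bigl\{\lambda(j),\ \min\{1,\lambda(j)+L\}\bigr\}.
\]
The function $\phi$ is nondecreasing and $1$-Lipschitz, and $\lambda\le\phi\le\lambda+L$. Write $\langle\alpha,\beta\rangle=\gamma(\alpha-1)\gamma(\beta-1)^{-1}$. For a cyclic word $C$ over $p,q,x$ that contains $x$, define
\[
\gamma(C)=\prod_\nu\langle\phi(d_\nu),\phi(m_\nu)\rangle,\qquad
\Psi(C)=\sum_\nu\bigl(\phi(d_\nu)-\phi(m_\nu)\bigr)-\|\gamma(C)\|,
\]
where $\nu$ runs over the nodes in cyclic order. Note that $\Psi(x)=0$. We shall often use that replacing one factor $\gamma(c)^{\pm1}$ of a product by another changes the cost by at most $2/r$.

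A node of a contour is \emph{terminal} if it is a child at the last letter $q$ of $W$. In particular, roots are terminal. The \emph{reduced contour} $\widehat C$ is obtained from $C$ by deleting factors $p^3$ as long as possible.

\begin{lemma}\label{lem:contour}
Let $C$ be a contour with $b$ terminal nodes. Then $C$ has at most $b$ maximal factors $p^c$ with $c\ge3$. Any $i$ maximal powers of $q$ in $\widehat C$ have total length at most $i(N+6L)+3b$. Moreover,
\[
\Psi(\widehat C)\ge b\,(N/6-4L).
\]
\end{lemma}
\begin{proof}
In a maximal factor $p^c$ of $C$ with $c\ge3$, the first $c-1$ letters end copies of $W$, and the first $c-2$ of these copies are owned by terminal nodes. So at most $b$ cubes are deleted. Such a factor is preceded by a part of the last run of $W$, which has length at most three. This proves the first two claims. It also shows that reduction changes the demands and supplies by at most $6b$ in total, and so changes $\Psi$ by at most $7b$. It remains to prove $\Psi(C)\ge b(N/6-3L)$.

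Consider a node $\nu$ with $k\ge1$ children, lying in runs at positions $y_1\le\dots\le y_k$ and having supplies $m_1,\dots,m_k$. Define their \emph{nominal demands} by $n_1=\phi(y_1)$ and $n_i=\lfloor(y_i-y_{i-1})/6\rfloor$ for $i>1$. Put
\[
\zeta_\nu=\lfloor(N-y_k)/6\rfloor,\qquad
E_\nu=\zeta_\nu+\sum_{i=1}^k\bigl(n_i-\phi(m_i)\bigr),\qquad
h_\nu=\prod_{i=1}^k\langle n_i,\phi(m_i)\rangle .
\]
Let $\chi_\nu=1$ if $\zeta_\nu>0$, and $\chi_\nu=0$ otherwise. For a root, $\zeta_\nu=0$.

The first child has demand $y_1$. For $i>1$, the demand of child $i$ is $N+y_i-y_{i-1}$ plus the remainders $N-y_k$ of certain nodes. These are the nodes with children that we meet by starting at child $i-1$ and repeatedly passing to the last child. Every non-root node with children is met exactly once in this way. So the value of $\phi$ at this demand equals $n_i$, plus the numbers $\zeta$ of those nodes, plus a nonnegative integer. If $\eta$ is the total of these nonnegative integers, then
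\[
\sum_\nu\bigl(\phi(d_\nu)-\phi(m_\nu)\bigr)=\eta+\sum_\nu E_\nu ,
\]
and $\phi(d_\nu)$ differs from the nominal demand for at most $\eta+\sum\chi_\nu$ nodes. With nominal demands, the word defining $\gamma(C)$ is built from the words $h_\nu$ by insertions, so it is a product of their conjugates. It is therefore enough to show that
\begin{equation}\label{eq:node}
E_\nu-\|h_\nu\|-2\chi_\nu/r\ \ge\
\begin{cases}N/6-3L&\text{if $\nu$ has a terminal child,}\\0&\text{otherwise.}\end{cases}
\end{equation}

In each run of a socket that contains children of $\nu$, call one child with the largest supply \emph{principal}. All other children of $\nu$ are \emph{stray}. A principal child at $\sigma_j$ has $\phi(m_i)\le\beta_j$. A stray child has $m_i\le(N+6L)/2\le 2N/3$. A terminal child is stray and has $m_i\le2$.

Suppose first that there is no stray child and $\phi(y_1)=1$. Let the first child be at $\sigma_j$. Take the sockets $\sigma_j,\dots,\sigma_J$ and replace $\alpha_j$ by $1$. Their pulses spell a suffix $Z$ of $\ov r^{\,3}r^{K_0}S$, for which $\prod\langle\alpha_i,\beta_i\rangle=\gamma(Z)$ and $\sum(\alpha_i-\beta_i)=\omega(Z)$. Since $\gamma(r)=1$ and $K_0\ge3$, Lemma~\ref{lem:suffix}(b) gives $\|\gamma(Z)\|\le\omega(Z)$. Suppose that $l$ of these sockets have no child, and that $l'$ of them have a child whose value $\phi(m_i)$ is smaller than the second entry of the socket. Then
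\[
E_\nu\ge\omega(Z)+l+l',\qquad \|h_\nu\|\le\|\gamma(Z)\|+(4l+2l')/r,\qquad\chi_\nu\le l ,
\]
because a missing socket removes two factors and affects at most one nominal demand. This gives \eqref{eq:node}.

In the remaining case let $k'$ be the number of stray children, so that $k\le J+k'$. Each rounding loses at most one, so $\zeta_\nu+\sum n_i\ge-(k+1)$. Also $\|h_\nu\|+2/r\le k+1$. By the definition of $L$, the left side of \eqref{eq:node} is at least
\[
-L+\sum_{i\text{ stray}}\bigl((N-m_i)/6-L-2\bigr).
\]
By \eqref{eq:LN}, each term of the sum is at least $L$. The term of a terminal child is at least $N/6-2L$. This proves \eqref{eq:node} if $k'>0$. If $k'=0$, then $\phi(y_1)<1$, so $\phi(y_1)=\lambda(y_1)+L$. The bound then improves by $L$, and \eqref{eq:node} holds again.
\end{proof}

We call the words $p^{-j}$ and $q^j$, for $j>0$, \emph{sources of size $j$}.

\begin{lemma}\label{lem:decompose}
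Let $Y$ be a word over $p,q,x,x^{-1}$ with $\pi(Y)=I$. In the free group on $p,q,x$, the word $Y$ is a product of conjugates of $k$ reduced contours, $\ell$ letters $x^{-1}$, and powers of $p$ and $q$, such that
\begin{equation}\label{eq:budget}
k+\ell+s\le0.71\,b,\qquad \Sigma\le0.01\,Nb+2b .
\end{equation}
Here $b$ is the total number of terminal nodes in the contours, $s$ is the number of sources among the powers, and $\Sigma$ is their total size.
\end{lemma}
\begin{proof}
Suppose that a cyclic shift of $Y$ has the form $x^{-1}Y'xY''$, where one, and hence both, of $\pi(Y')$ and $\pi(Y'')$ equal $I$. Then the claim follows by induction on the length. So we assume that $Y$ has no such \emph{splitting}.

Let $\ell$ be the number of letters $x^{-1}$ in $Y$. Replace each of them by $Wq^{-1}$ to obtain a cyclic word $\widetilde Y$. Then $Y$ is a product of conjugates of $\widetilde Y$ and of $\ell$ words $x^{-1}qW^{-1}$. Each of the latter is a product of conjugates of $x^{-1}$, negative powers of $q$, and the two sources $q$ and $p^{-N}$.

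\emph{Finding the contours.} Call the letters $q^{\pm1}$ of $\widetilde Y$ \emph{free}. Expand each $x$ as $qW^{-1}$. Call the initial $q$ its \emph{plug}, and the letters $q^{-1}$ its \emph{body}. The expanded word is trivial in $\Z/3*\Z$. So there is a non-crossing matching of its letters $q$ with its letters $q^{-1}$ in which every matched pair encloses a trivial factor. A free $q^{-1}$ is not matched with a plug, as this would give a splitting.

Link two letters of $\widetilde Y$ if their expansions contain matched letters. The connected components, which we call \emph{classes}, form a non-crossing partition of the letters other than $p$. The factor between consecutive members of a class is closed under the matching, so its image is a power of $P$. Thus each class defines a cyclic word, with exponents of $p$ taken modulo three and with a connected matching. Exactly $\ell$ classes contain no $x$, and their word is $qq^{-1}$.

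We claim that the word of every other class is a contour modulo $p^3$, and that each free $q$ is matched with the corresponding body letter of the node that owns it. Define the parent of an $x$ as the $x$ whose body is matched with its plug. By connectedness, no nonempty proper interval of the class is closed under the matching. Hence, if the last $j$ body letters of an $x$ are matched with free letters, these are the next $j$ members of the class. The exponents of $p$ between them are then determined modulo three.

If some $x$ is not a parent, it is therefore followed by $W$ modulo $p^3$. Replace this $xW$ by a free $q$ and apply induction. Otherwise the parent map is a permutation. Let the height of a letter $q^{\pm1}$ in the expanded word be the larger of the $q$-exponent sums of the prefixes ending just before and just after it. Matched letters have equal heights. The first body letter has the height of the plug, and the other body letters are lower. Heights cannot drop along a cycle of the parent map, so every plug is matched with a first body letter. As before, every $x$ is now followed by $W_0$ and then by another $x$. The word is $(xW_0)^j$, and $3\mid j$ because $\pi(xW_0)$ has order three. This proves the claim. Let $k$ be the number of these contours and $b\ge3k$ their total number of terminal nodes.

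\emph{Separating the classes.} A non-crossing partition has a class whose members are consecutive. So a cyclic shift of $\widetilde Y$ is $UU'$, where $U$ extends from the first to the last member of this class. Write it as $(Up^c)(p^{-c}U')$, where $c\in\{0,1,2\}$ is the exponent at this place in the word of the class, and continue with $p^{-c}U'$. In the end, $\widetilde Y$ is a product of conjugates of a power of $p$ and of $k+\ell$ words that agree modulo $p^3$ with the words of the classes.

Each step merges two exponents of $p$ and lowers the sum by at most two. So at most $k+\ell$ of the final exponents are negative, and their sum is at least $-2(k+\ell)$. Replacing an exponent by its residue in $\{0,1,2\}$ splits off a conjugate of a power of $p$, which is a source only if the exponent was negative. We obtain a product of the required form with
\[
s\le k+3\ell,\qquad\Sigma\le4(k+\ell)+(N+1)\ell .
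\]

\emph{Bounding $\ell$.} Consider the pairs of letters of $\widetilde Y$ that become adjacent when all letters $p$ are ignored. By the process above, at most $2(k+\ell)$ pairs meet two different classes. By Lemma~\ref{lem:contour}, at most $b$ further pairs are separated in their contour by $p^c$ with $c\ge3$. Suppose that $202\ell>2(k+\ell)+b$. Then some marker in one of the $\ell$ inserted words $Wq^{-1}$ contains no pair of either kind, and so is a factor of a contour.

The initial $q^4$ of this factor lies in one run of one copy of $W$, and this is not the last run. So the following $pq^{3j+6}p$ contains an entire run of the same copy, and $W$ has only one run of that length. By the claim, a letter of the inserted $W$ is then matched with the letter at the same place in the body of some $x$. If $W'$ is the prefix of $W$ before this place and $Y'$ is the factor between this $x$ and the $x^{-1}$, then $\pi(W'^{-1}Y'W')=I$. This gives a splitting, a contradiction. Hence $\ell\le b/100$. Together with $k\le b/3$ this gives \eqref{eq:budget}.
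\end{proof}

\begin{lemma}\label{lem:no}
If $w\ne1$, then no nonempty product of $A$ and $B$ equals $I$.
\end{lemma}
\begin{proof}
Suppose that such a product exists. It has even length, and its cyclic shift by one letter also equals $I$. Cut each of these two words into pairs and substitute
\[
BA\mapsto p,\qquad AB\mapsto q,\qquad AA\mapsto x,\qquad BB\mapsto px^{-1}q .
\]
By \eqref{eq:pairs} we get words $Y_0,Y_1$ with $\pi(Y_0)=\pi(Y_1)=I$. Apply Lemma~\ref{lem:decompose} to both. Let $k,\ell,s,\Sigma,b$ denote the totals, which satisfy \eqref{eq:budget}, and let $V=k+\ell$. If $b=0$, then $Y_0$ is a product of conjugates of letters $p$ and $q^{-1}$. Exponent sums then force $Y_0=p^j$ with $j>0$. But then $Y_1=q^j$, whose image is not $I$. Hence $b>0$.

\emph{The picture.} Define two homomorphisms into the free group on $e,f,u,v$:
\[
\theta_0:\ p\mapsto e,\ \ q\mapsto ufu^{-1},\ \ x\mapsto uv;\qquad
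\theta_1:\ p\mapsto f,\ \ q\mapsto vev^{-1},\ \ x\mapsto vu .
\]
In our product, replace $A,B$ by $u,ev^{-1}$ at odd positions and by $v,fu^{-1}$ at even positions. The result equals $\theta_0(Y_0)$ and is conjugate to $\theta_1(Y_1)$. By Lemma~\ref{lem:picture} there is a picture labelled by the $\theta_0$-images of the factors of $Y_0$ and the inverted $\theta_1$-images of the factors of $Y_1$. The powers of $p$ and $q$ give \emph{small} discs, which we label by powers of $e$ or $f$. Note that $\theta_0(x^{-1})$ is conjugate to $\theta_1(x)^{-1}$. So each of the other $V$ discs has the label $\theta_0(C)$ (a \emph{black} disc) or $\theta_1(C)^{-1}$ (a \emph{white} disc), where $C$ is a reduced contour or the word $x$. Summing over these discs, Lemma~\ref{lem:contour} gives
\begin{equation}\label{eq:lower}
\sum_C\Psi(C)\ge b\,(N/6-4L).
\end{equation}

The black and white discs and the arcs labelled $u^{\pm1}$ or $v^{\pm1}$ form a graph on the sphere. Its faces may have several boundary components, which we call \emph{circuits}. A \emph{corner} is a piece of the boundary of a disc between consecutive edge ends. On a black disc, we write a stretch together with its node as
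\[
e^{i_0}\,u\,f^{j_1}\,u^{-1}\,e^{i_1}\cdots u\,f^{j_l}\,u^{-1}\,e^{i_l}\,u\,f^{m}\,v ,
\]
where only $i_0$ and $m$ may be zero. The powers of $e$ are the \emph{demand corners} of the node, and $e^{i_0}$ is its \emph{first} demand corner. The powers of $f$ are \emph{supply corners}; $f^m$ is the \emph{main} one and the others are \emph{ordinary}. The \emph{size} of a corner is its exponent. The same terms apply to white discs, read backwards with all letters inverted, after exchanging $e\leftrightarrow f$ and $u\leftrightarrow v$.

Inside each face the letters $e^{\pm1}$ and $f^{\pm1}$ are paired by arcs. Give $e$ the value $1$ and $f$ the value $-1$. Then the small discs of negative value are exactly the sources. So in every face
\begin{equation}\label{eq:face}
\text{total size of demand corners}\ \le\ \text{total size of supply corners and sources}.
\end{equation}

Follow a circuit from a black demand corner. The corner ends with $u$, whose arc leads to a black demand corner that is not first, or to a white main corner. We leave a white supply corner by a letter $v^{-1}$ of the disc label, whose arc leads to a white ordinary corner or to a black first demand corner. The same holds with the colours exchanged and the direction reversed. Hence first demand corners and main corners alternate along each circuit. A circuit without them has only demand corners or only ordinary corners. We obtain a bijection $\nu\mapsto\nu'$ of the set of nodes, where the main corner of $\nu'$ is the next main corner after the first demand corner of $\nu$.

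Join these two corners by a new arc running alongside the circuit. The new arcs are pairwise disjoint. Label the demand end by $\gamma(\phi(d_\nu)-1)$ and the other end by its inverse. In the picture formed by the new arcs, the black labels are $\gamma(C)$ and the white labels are $\gamma(C)^*$, apart from one changed factor for each $\nu$ with $\phi(d_\nu)\ne\phi(m_{\nu'})$. Let $\epsilon_\nu$ be $1$ for such $\nu$ and $0$ otherwise. Lemmas~\ref{lem:picture} and~\ref{lem:cost} give $0\le\sum_C\|\gamma(C)\|+\sum_\nu\epsilon_\nu$, and so
\begin{equation}\label{eq:upper}
\sum_C\Psi(C)\le\sum_\nu\bigl(\phi(d_\nu)-\phi(m_{\nu'})+\epsilon_\nu\bigr).
\end{equation}

\emph{Counting faces.} We return to the graph. Call a face \emph{idle} if all its corners are ordinary. Let $\delta_1$ be the number of ordinary corners in non-idle faces. Let $\delta_2$ be the number of corners in idle faces minus the number of idle faces. Let $\delta_3$ be the number of main corners minus the number of faces containing one.

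Suppose that the graph has $E$ edges, $F$ faces and $\kappa$ components. Then $F=E-V+1+\kappa$, and there are $F+\kappa-1$ circuits. Let $F'$ be the number of non-idle faces without a main corner. Such a face has a circuit consisting of demand corners of positive size. By \eqref{eq:face} it contains a source or has a second circuit, so $F'\le s+\kappa-1$. Half of all corners are supply corners, and counting them gives $E=\delta_1+\delta_2+\delta_3+F-F'$. Therefore
\begin{equation}\label{eq:euler}
\delta_1+\delta_2+\delta_3\le V+s .
\end{equation}

Call a node $\nu$ \emph{regular} if some face contains no source and has as its corners exactly the demand corners of $\nu$ and the main corner of $\nu'$. Then $d_\nu\le m_{\nu'}$ by \eqref{eq:face}, so the term of $\nu$ in \eqref{eq:upper} is at most zero.

Call an ordinary corner \emph{exposed} if it is not the only corner of its face. There are at most $\delta_1+2\delta_2$ exposed corners. Any other ordinary corner is enclosed by a loop, so its two neighbours on the disc lie in a common face. It follows that $\nu$ is regular unless the face of its first demand corner contains a source, an ordinary corner, a second main corner, or a neighbour of an exposed corner. By \eqref{eq:euler}, the number of irregular nodes is thus at most
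\[
\delta_3+\bigl(s+\delta_1+\delta_3+2(\delta_1+2\delta_2)\bigr)\le5(V+s).
\]

Now sum \eqref{eq:face} over the non-idle faces that do not belong to regular nodes. By Lemma~\ref{lem:contour} and \eqref{eq:euler},
\[
\sum_{\nu\text{ irregular}}(d_\nu-m_{\nu'})\le(V+s)(N+6L)+3b+\Sigma .
\]
Each term of \eqref{eq:upper} is at most $(d_\nu-m_{\nu'})/6+L+2$. Using \eqref{eq:budget}, we conclude that
\[
\sum_C\Psi(C)\le\frac{0.71\,b\,(N+6L)+5b+0.01\,Nb}{6}+3.55\,b\,(L+2)\le b\,(0.12\,N+5L).
\]
With \eqref{eq:lower} and $b>0$ this gives $(1/6-0.12)N\le9L$, which contradicts \eqref{eq:LN}.
\end{proof}

\section{The identity problem for two matrices in dimension four}

\begin{theorem}\label{thm:main}
There is no algorithm that decides, given two matrices from $\SL4$, whether the semigroup they generate contains the identity matrix. This holds already for the pairs \eqref{eq:AB} with $X\in\Gamma$.
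\end{theorem}
\begin{proof}
The matrix $X$ of \eqref{eq:X} is computable from $w$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the semigroup generated by $A$ and $B$ contains $I$ if and only if $w=1$ in $G_0$. The latter question is undecidable.
\end{proof}

The number of generators cannot be lowered, since a matrix $M\in\SL4$ has finite order if and only if $M^{120}=I$. Adding an identity block extends the theorem to $\SL n$ for all $n\ge4$. The theorem also shows that the membership problem is undecidable for two generators in $\SL4$, even with a fixed target.

The results of \cite{KNP18} on diagonal matrices and on quaternion matrices, stated there for eight generators, improve in the same way.

\begin{corollary}
For the semigroup generated by two matrices from $\SL4$, it is undecidable whether it is a group, and it is undecidable whether it contains a diagonal matrix.
\end{corollary}
\begin{proof}
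For our $X$, the elements $X$ and $PX^{-1}Q$ of $\Gamma$ have nonzero $Q$-exponent sums. So $A$ and $B$ have infinite order by \eqref{eq:pairs}. A product equal to $I$ therefore involves both, and its cyclic shifts show that both are invertible in the semigroup. For the second claim, the only diagonal matrices in $\SL2$ are $\pm I$, and $-I\notin\Gamma$ because $\Gamma$ has trivial centre. So $I$ is the only possible diagonal product.
\end{proof}

\begin{corollary}
The identity problem is undecidable for two $2\times2$ matrices over the rational quaternions, and for two $4\times4$ rational orthogonal matrices.
\end{corollary}
\begin{proof}
The matrices $A,B$ lie in a copy of $(\Gamma\times\Gamma)\rtimes\Z/2$, so it suffices to embed this group. The rotations defined by the quaternions $1+2\mathbf i$, $1+2\mathbf j$, $1+2\mathbf k$ freely generate a free group \cite{LPS86}, and hence so do their squares. Let $Q'=(1+2\mathbf i)^2/5$ and $P'=(-1+\mathbf i+\mathbf j+\mathbf k)/2$. Both are unit quaternions. Moreover $P'$ has order three, and conjugation by it permutes $\mathbf i,\mathbf j,\mathbf k$ cyclically. So the homomorphism $P\mapsto P'$, $Q\mapsto Q'$ is injective on the free subgroup of index three generated by the conjugates of $Q$. It is then injective on $\Gamma$, which has no nontrivial finite normal subgroup. This proves the first claim.

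For the second claim, let $(y,y')\in\Gamma\times\Gamma$ act on the rational quaternions by $z\mapsto yzy'^{-1}$, and let $\Z/2$ act by quaternion conjugation. This action is orthogonal. It is faithful because $-1$ is not in the image of $\Gamma$.
\end{proof}

\section{Concluding remarks}

We have shown that two generators suffice for the undecidability of the identity problem in $\SL4$. This replaces the bound eight by the optimal one. The construction needs two diagonal blocks, each containing a nonabelian free group, and so it gives no information about dimension three. It is natural to ask whether the identity problem is decidable for two matrices from $\SL3$. The element of order three is also essential in Lemma~\ref{lem:balance}, and we do not know whether two generators suffice in every finite index subgroup of $\SL4$.

\end{document}
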